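\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Aut}{\operatorname{Aut}_0(M)}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\begin{center}
{\Large\bf A Short Proof of the Ezhov--Isaev Theorems\\ \medskip
on Large Stability Groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}\small\sl
We give a short proof of the Ezhov--Isaev classification of non-spherical Levi non-degenerate hypersurfaces whose stability group has submaximal dimension. An orbit count involving one polynomial and its gradient replaces the classification of large subgroups, and the linearization is carried out directly, in all signatures at once.
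\end{quotation}

\section{Introduction}

Let $M$ be a germ at $0\in\CC^{n+1}$, $n\ge2$, of a real-analytic hypersurface with Levi form of signature $(n-m,m)$, $n\ge 2m$. By \cite{CM} there are {\it normal coordinates} $z\in\CC^n$, $w=u+iv$, in which $M$ has the equation
$$
v=\rho+F(z,u),\qquad
\rho=\langle z,z\rangle=2\re\sum_{j=1}^m z_j\overline z_{n+1-j}+\sum_{j=m+1}^{n-m}|z_j|^2 .
$$
Here $F=\sum_{k,l\ge2}F_{k\overline l}$ is a real-valued power series in $z,\overline z,u$, the term $F_{k\overline l}$ has bidegree $(k,l)$ in $(z,\overline z)$, and
\begin{equation}\label{nf}
\tr F_{2\overline2}=\tr^2F_{2\overline3}=\tr^3F_{3\overline3}=0 .
\end{equation}
The operator $\tr$ is obtained from $\rho$ by replacing $z_j,\overline z_j$ with $\partial/\partial z_j,\partial/\partial\overline z_j$. We suppose throughout that $M$ is non-spherical, that is, $F\not\equiv0$. Give $z$ weight 1 and $w$ weight 2. Let $F_\nu$ be the part of $F$ of weight $\nu$, and $F_\gamma$ the first non-zero one. We call a polynomial or a series {\it radial}\, if it depends only on $\rho$ and $u$.

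The {\it stability group} $\Aut$ consists of the biholomorphic germs that fix $0$ and preserve $M$. For the quadric $v=\rho$ these are the maps
\begin{equation}\label{h}
\begin{gathered}
h:\ (z,w)\mapsto\frac{\bigl(\lambda U(z+aw),\ \sigma\lambda^2w\bigr)}{\Delta},\\
\Delta=1-2i\langle z,a\rangle-(\tau+i\langle a,a\rangle)w,
\end{gathered}
\end{equation}
where $\lambda>0$, $\sigma=\pm1$, $\rho\circ U=\sigma\rho$, $a\in\CC^n$, $\tau\in\RR$. For a germ with last component $g$, its {\it initial data}\, are its differential at $0$ and the number $\re g_{ww}(0)$. Each $\varphi\in\Aut$ shares its initial data with exactly one map $h_\varphi$ of the form (\ref{h}), whose parameters we denote by $U_\varphi$, $a_\varphi$, and so on. We use two classical results and nothing else from CR-geometry.

\medskip
\noindent{\bf (A)} (Chern--Moser \cite{CM}, Sections 2 and 3.) {\sl A real-analytic hypersurface $v=\rho+(\text{terms of weight}\ge3)$ is taken to normal form by exactly one biholomorphic germ fixing $0$ and having the initial data of the identity. If the terms of weight $\le\nu$ already satisfy the normal form conditions, this normalization does not change them. Maps (\ref{h}) with $a=0$ take normal forms to normal forms.}

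\medskip
\noindent{\bf (B)} (Beloshapka \cite{B}, Loboda \cite{L1}; see also \cite{BV}.) {\sl The homomorphism $\varphi\mapsto U_\varphi$ is injective on $\Aut$, and its image $G_0$ is closed in $GL_n(\CC)$.}

\medskip
Thus $\Aut$ has dimension $d_0(M):=\dim G_0\le n^2$. We write $G_0^c$ for the identity component of $G_0$; it lies in the group $U(n-m,m)$ of $\rho$. We call $\Aut$ {\it linear}\, if all its elements have the form $(z,w)\mapsto(\lambda Uz,\sigma\lambda^2w)$, and {\it linearizable}\, if it is linear in some normal coordinates.

Let $S$ be the stabilizer in $U(n-m,m)$ of the first coordinate line $\CC e_1$. If $m=0$, then $S=U(1)\times U(n-1)$ and $\dim S=n^2-2n+2$. If $m\ge1$, then $S$ consists of the maps
\begin{equation}\label{S}
(z_1,z',z_n)\mapsto\bigl(\mu z_1-\mu\langle Az',x\rangle+cz_n,\ Az'+xz_n,\ z_n/\overline\mu\bigr),
\end{equation}
where $\mu\in\CC\setminus\{0\}$, $A\in U(n-m-1,m-1)$, $x\in\CC^{n-2}$, $c\in\CC$ and $2\re(c/\mu)+\langle x,x\rangle=0$; here $\dim S=n^2-2n+3$. In both cases $S$ is connected and contains $-I$, where $I$ is the identity matrix.

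We prove the two theorems of Ezhov and Isaev \cite{EI} in the following form.

\begin{theorem}\label{t0} Let $m=0$.

\smallskip\noindent (i) If $d_0(M)\ge n^2-2n+3$, then $d_0(M)=n^2$.

\smallskip\noindent (ii) If $d_0(M)=n^2-2n+2$, then $\Aut$ is linearizable. In any normal coordinates in which it is linear, a unitary change of $z$ gives
\begin{equation}\label{F0}
F=\sum_{p+q\ge2}C_{pq}(u)|z_1|^{2p}\rho^q,
\end{equation}
with real-valued analytic $C_{pq}$, and $C_{pq}\not\equiv0$ for some pair with $p>0$.

\smallskip\noindent (iii) For every normal form as in (ii), $\Aut$ consists of the maps $(z,w)\mapsto(Uz,w)$, $U\in S$, with one exception. If $n=2$ and $F$ is symmetric in $z_1,z_2$, these maps form a subgroup of index two, and the other coset contains $(z_1,z_2,w)\mapsto(z_2,z_1,w)$.
\end{theorem}

\begin{theorem}\label{t1} Let $m\ge1$.

\smallskip\noindent (i) If $d_0(M)\ge n^2-2n+4$, then $d_0(M)=n^2$.

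\smallskip\noindent (ii) If $d_0(M)=n^2-2n+3$, then in some normal coordinates $\Aut$ is linear and
\begin{equation}\label{F1}
F=\sum C_{rpq}u^r|z_n|^{2p}\rho^q .
\end{equation}
The $C_{rpq}$ are real and not all zero, and the sum runs over $p\ge1$, $q,r\ge0$ with $p+q\ge2$ and $(r+q-1)/p=s$, for one rational number $s\ge-1/2$.

\smallskip\noindent (iii) For every normal form as in (ii), $\Aut$ consists of the maps
\begin{equation}\label{aut1}
(z,w)\mapsto\bigl(|\mu|^{1/(s+1)}Uz,\ |\mu|^{2/(s+1)}w\bigr),\qquad U\in S,
\end{equation}
with one exception. If $n=2m$ and $r+q$ is odd whenever $C_{rpq}\ne0$, these maps form a subgroup of index two, and the other coset contains $(z,w)\mapsto(Jz,-w)$, where $J$ changes the signs of $z_1,\dots,z_m$.
\end{theorem}

\begin{corollary}\label{cor}
If $m\ge1$, $d_0(M)\ge n^2-2n+3$ and the origin is non-umbilic (that is, $\gamma=4$), then $F=\pm|z_n|^4$ in some normal coordinates.
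\end{corollary}

These statements differ from the arXiv text of \cite{EI} in three places, where that text needs correcting. First, it has $p+q\ge4$ in (\ref{F0}) and deduces that the origin is umbilic. The trace-free polynomial
$$
F=|z_1|^4-\frac{4}{n+2}|z_1|^2\rho+\frac{2}{(n+1)(n+2)}\rho^2
$$
contradicts both assertions; the authors corrected the range themselves (see the introduction of \cite{I}). The other two changes are the exceptions in parts (iii). They occur, for example, for $F=|z_1z_2|^4$ and $F=u|z_n|^4$, respectively. We have not seen the text of the erratum to \cite{EI} and claim no priority for any of these corrections.

The proof in \cite{EI} also starts from (A) and (B). It then lists the large subgroups of $U(n-m,m)$, using \cite{IK} for $m=0$ and Dynkin's classification \cite{D} for $m\ge1$, and eliminates the special unitary and symplectic ones. For linearization it draws on \cite{KL}, \cite{E} and on proofs in \cite{L1}, \cite{L2}. Later Kruglikov \cite{K} obtained the bounds of parts (i) at non-umbilic points by estimating the annihilator of the curvature. His argument rests on the theory of parabolic geometries and the lowest weight analysis of \cite{KT}.

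Like \cite{K}, we study the stabilizer of a single tensor. We bound it by an elementary count that works in every degree and also settles the case of equality (Lemma \ref{alg}). No list of subgroups is needed, so exceptional subgroups never arise. (One of them, the 12-dimensional stabilizer of a totally null plane in $U(2,2)$, is missing from Lemma 3.1 in the arXiv text of \cite{EI}.) The linearization we need is proved in Lemmas \ref{lina} and \ref{lint}. Its plan, to remove first $a_\varphi$ and then $\tau_\varphi$, is the one described in \cite{EI}, and the final computation of $s$ is taken from there too. The use of terms of weight $\gamma+1$ goes back to \cite{B}, \cite{L1}.

Section \ref{common} contains everything that is independent of the signature. Sections \ref{definite} and \ref{indefinite} complete the proofs.

\section{Semi-Invariants and Linearization}\label{common}

A {\it semi-invariant}\, of a connected group $G\subset U(n-m,m)$ is a non-zero real-valued homogeneous polynomial $P$ in $z,\overline z$ such that $P\circ U=\chi(U)P$ for all $U\in G$. The multiplier $\chi$ is then a continuous homomorphism $G\to\RR_+$.

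\begin{lemma}\label{alg}
If a connected closed subgroup $G\subset U(n-m,m)$ has a non-radial semi-invariant $P$, then $\dim G\le\dim S$. If equality holds, $G$ is conjugate to $S$ in $U(n-m,m)$.
\end{lemma}

\begin{proof}
After dividing by a power of $\rho$, we may assume that $\rho$ does not divide $P$. The degree $d$ of $P$ is still positive. Define the gradient $\xi=\xi(z)$ by $dP_z(y)=\re\langle y,\xi\rangle$. Euler's identity reads $\re\langle z,\xi\rangle=d\cdot P$.

The Gram determinant $\rho\,\langle\xi,\xi\rangle-\langle z,\xi\rangle\langle\xi,z\rangle$ is not identically zero. Otherwise $\rho$, which is irreducible in $\CC[z,\overline z]$ since $n\ge2$, would divide one of the conjugate polynomials $\langle z,\xi\rangle$, $\langle\xi,z\rangle$. It would then divide both, and hence $P$. So we can fix $z$ such that $z$ and $\xi$ span a non-degenerate complex plane $\Pi$. Put $W=\Pi^\perp$.

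Let $\fg$ and $\fg'$ be the Lie algebras of $G$ and $\ker\chi$, and consider the map $X\mapsto Xz$ on $\fg'$. Since $\ker\chi$ preserves $\rho$ and $P$, the image of this map lies in
$$
T=\{y:\ \re\langle y,z\rangle=\re\langle y,\xi\rangle=0\}.
$$
An element of $\ker\chi$ that fixes $z$ also fixes the gradient $\xi(z)$. Hence the kernel of the map lies in $\mathfrak u(W)$, the algebra of skew-Hermitian operators vanishing on $\Pi$. Therefore
\begin{equation}\label{count}
\dim\fg'\le(2n-2)+(n-2)^2=n^2-2n+2 .
\end{equation}
The ideal $\fg'$ has codimension at most one in $\fg$, and for $m=0$ it equals $\fg$ because $G$ is compact. Thus $\dim G\le\dim S$.

Suppose that $\dim G=\dim S$. Then (\ref{count}) is an equality, so $\fg\supset\mathfrak u(W)$ and $\fg z\supset T\supset W$. We claim that $G$ preserves a complex line. For $n=2$ the ideal $\fg'$ is two-dimensional, so $\fg$ is solvable and Lie's theorem applies.

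Let $n\ge3$. The algebra $\fg+i\fg$ contains $\End W$, and in particular the orthogonal projection onto $W$. Bracketing with this projection splits $\fg+i\fg$ into the eigenspaces
$$
\fg_-\subset\Hom(W,\Pi),\qquad \fg_0\subset\End W\oplus\End\Pi,\qquad \fg_+\subset\Hom(\Pi,W),
$$
and taking adjoints interchanges $\fg_-$ and $\fg_+$. For $X\in\fg_-$ and $A\in\End W$ we have $XA=[X,A]\in\fg_-$. Hence $\fg_-=\Hom(W,E)$ for a subspace $E\subset\Pi$. Since $[\fg_0,\fg_-]\subset\fg_-$, the algebra $\fg_0$ preserves $E$, and so $\fg$ preserves $W\oplus E$. If $E=0$, then $\fg_\pm=0$ and $\fg z\subset\Pi$, contrary to $\fg z\supset W$. If $E=\Pi$, then $\fg_\pm$ are the full off-diagonal blocks and generate $\mathfrak{sl}_n(\CC)$, contrary to $\dim S<n^2-1$. So $W\oplus E$ is a hyperplane, and $(W\oplus E)^\perp$ is an invariant line.

The stabilizer of a non-null line has dimension $n^2-2n+2$, so for $m\ge1$ our line is null. In either case Witt's theorem moves it to $\CC e_1$. Then $G\subset S$, and $G=S$ because $S$ is connected and of the same dimension.
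\end{proof}

We return to the hypersurface. A map (\ref{h}) satisfies $(v-\rho)\circ h=\sigma\lambda^2(v-\rho)/|\Delta|^2$, so $h^{-1}(M)$ has the equation
\begin{equation}\label{pull}
v=\rho+\sigma\lambda^{-2}|\Delta|^2\,F\circ h .
\end{equation}
Let $M^h$ be the normal form of $h^{-1}(M)$ provided by (A). If $\varphi\in\Aut$ and $h=h_\varphi$, then $\varphi^{-1}\circ h$ has the initial data of the identity and takes $h^{-1}(M)$ to $M$. Thus $M^h=M$. The terms of weight $\le\gamma$ in (\ref{pull}) are in normal form, so (A) gives
\begin{equation}\label{lead}
F_\gamma(\lambda Uz,\sigma\lambda^2u)=\sigma\lambda^2F_\gamma(z,u).
\end{equation}
If $a_\varphi=0$, then $h^{-1}(M)$ is itself in normal form, and the uniqueness in (A) gives $\varphi=h_\varphi$.

\begin{lemma}\label{lina}
If $-I\in G_0$, or if $F_\gamma$ is radial, then in some normal coordinates $a_\varphi=0$ for all $\varphi\in\Aut$. If $(z,w)\mapsto(-z,w)$ preserves $M$, the given coordinates have this property.
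\end{lemma}

\begin{proof}
Suppose that $U_{\varphi_0}=-I$. By (B), $\varphi_0$ is a central involution of $\Aut$. Its differential on $T_0M$ is $(z,u)\mapsto(-z-a_{\varphi_0}u,u)$, whose fixed vectors form the line spanned by $(b,1)$, $b=-a_{\varphi_0}/2$. Since $\varphi_0$ is central, every $d\varphi(0)$ preserves this line. Pass to $M^h$, where $h$ has $U=I$, $\lambda=1$, $a=b$. The line becomes the $u$-axis, and $d\varphi(0)$ preserves the $u$-axis exactly when $a_\varphi=0$. If $\varphi_0(z,w)=(-z,w)$, then $b=0$ and no change is needed.

Suppose now that $F_\gamma=f(\rho,u)$, and let $cu^j\rho^k$, $c\ne0$, be its term of lowest degree in $\rho$. By (\ref{nf}), $k\ge4$. Take any map (\ref{h}) with $U=I$, $\lambda=1$. To compute (\ref{pull}) up to weight $\gamma+1$, we may put $w=u+i\rho$ on its right-hand side, since this affects only weights $\ge2\gamma-2$. With $\epsilon=\langle z,a\rangle$, and omitting terms of higher weight, we then have
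$$
|\Delta|^2=1-2\re(2i\epsilon),\quad \rho\circ h=\rho+2\re(\epsilon w),\quad u\circ h=u+2\re(i\epsilon w).
$$
So in passing from $M$ to $h^{-1}(M)$ the term $F_\gamma$ is unchanged, and $F_{\gamma+1}$ is increased by
\begin{equation}\label{T}
2\re\Bigl(\langle z,a\rangle\bigl[(u+i\rho)(f_\rho+if_u)-2if\bigr]\Bigr).
\end{equation}
Only bidegrees $(l+1,l)$ and $(l,l+1)$ with $l\ge k-1\ge3$ occur in (\ref{T}), and the normal form puts no condition on these. By (A), the same description therefore holds for $M^h$.

Write the part of $F_{\gamma+1}$ of bidegree $(k,k-1)$ as $u^{j+1}R$, and put $\beta(M)=\tr^{k-1}R$. This is a complex linear form in $z$. The part of (\ref{T}) of that bidegree is $kc\,u^{j+1}\rho^{k-1}\langle z,a\rangle$, and $\tr(\rho^l\langle z,a\rangle)=l(n+l)\rho^{l-1}\langle z,a\rangle$. Hence
\begin{equation}\label{beta}
\beta(M^h)=\beta(M)+C\langle z,a\rangle,
\end{equation}
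where $C\ne0$ depends only on $n$ and $F_\gamma$. We can thus choose normal coordinates with $\beta(M)=0$.

In these coordinates let $\varphi\in\Aut$. Write $h_\varphi=L\circ h$, where $L(z,w)=(\lambda_\varphi U_\varphi z,\sigma_\varphi\lambda_\varphi^2w)$ and $h$ has $U=I$, $\lambda=1$, $a=a_\varphi$. The normal form $N=L^{-1}(M)$ has the same $F_\gamma$ as $M$, by (\ref{lead}). Also $\beta(N)=0$, since $\tr$ commutes with $U_\varphi$ up to sign. As $N^h=M$, formula (\ref{beta}) applied to $N$ gives $a_\varphi=0$.
\end{proof}

The absence of translations in the next proof is a fact due to Loboda \cite{L2}. We include a direct argument.

\begin{lemma}\label{lint}
If $a_\varphi=0$ for all $\varphi\in\Aut$, then $\Aut$ is linearizable. It is already linear if, in addition, $\sigma_\varphi\lambda_\varphi^2=1$ for all $\varphi$, or $\sigma_\varphi\lambda_\varphi^2\ne1$ for some linear $\varphi$.
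\end{lemma}

\begin{proof}
Each $\varphi$ equals $h_\varphi$ and acts on $\zeta=1/w$ by the real affine map $\zeta\mapsto\sigma\lambda^{-2}(\zeta-\tau)$. It is linear exactly when this map fixes $0$.

We first show that no non-trivial translation occurs. Let $\sigma\lambda^2=1$, and let $P(z,u)$ be the non-zero part of $F$ of lowest total degree $d\ge4$ in $z,\overline z$. The terms of degree $d$ in (\ref{pull}) give
$$
P(z,u)=(1-\tau u)^{2-d}P\Bigl(Uz,\frac{u}{1-\tau u}\Bigr).
$$
So composition with $U$ preserves the finite-dimensional complex span of the polynomials $P(\cdot,u)$, $u$ small. Let $\ell$ be an eigenvector of the dual operator, with eigenvalue $\kappa$. The analytic function $\theta(u)=\ell(P(\cdot,u))$ is not identically zero, and
$$
\theta(u)=\kappa(1-\tau u)^{2-d}\,\theta\Bigl(\frac{u}{1-\tau u}\Bigr).
$$
Let $j$ be its order of vanishing at $0$. The coefficients of $u^j$ give $\kappa=1$, and those of $u^{j+1}$ then give $(d+j-2)\tau=0$. Hence $\tau=0$.

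Commutators of affine maps of a line are translations, so our group of affine maps is abelian. If $\sigma\lambda^2=1$ throughout, it is trivial. Otherwise take any element with $\sigma\lambda^2\ne1$. Its unique fixed point $\zeta_0\in\RR$ is fixed by the whole group, and $\zeta_0=0$ if the element is linear. The change of normal coordinates $(z,w)\mapsto(z,w)/(1-\zeta_0w)$ moves $\zeta_0$ to $0$.
\end{proof}

\begin{proposition}\label{main}
If $d_0(M)\ge\dim S$, then $\Aut$ is linearizable. In any normal coordinates in which it is linear, either $F$ is radial and $d_0(M)=n^2$, or $F$ is not radial and $G_0^c$ is conjugate to $S$ in $U(n-m,m)$.
\end{proposition}

\begin{proof}
By (\ref{lead}), the non-zero coefficients of the powers of $u$ in $F_\gamma$ are semi-invariants of $G_0^c$. If one of them is not radial, then $G_0^c$ is conjugate to $S$ by Lemma \ref{alg}, and so $-I\in G_0$. Otherwise $F_\gamma$ is radial. In both cases Lemmas \ref{lina} and \ref{lint} linearize $\Aut$.

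When $\Aut$ is linear, (\ref{lead}) holds for every $F_\nu$. Thus the non-zero coefficients of the powers of $u$ in every $F_\nu$ are semi-invariants of $G_0^c$. If all are radial, then $G_0\supset U(n-m,m)$. If not, Lemma \ref{alg} applies.
\end{proof}

Proposition \ref{main} contains part (i) of both theorems.

\section{The Case of a Definite Levi Form}\label{definite}

We complete the proof of Theorem \ref{t0}. Here $\sigma_\varphi=1$ for every $\varphi$. Also $\lambda_\varphi=1$: by (\ref{lead}), a non-zero coefficient $P$ of a power of $u$ in $F_\gamma$ satisfies $\lambda^{\gamma-2}P\circ U=P$, while $|P\circ U|$ and $|P|$ have the same maximum on the unit sphere.

Let $d_0(M)=\dim S$. By Proposition \ref{main}, $\Aut$ is linearizable, and in any normal coordinates in which it is linear, $F$ is not radial and a unitary change of $z$ gives $G_0^c=S$. Then $F$ is invariant under $U(1)\times U(n-1)$. It is therefore a series in $|z_1|^2$, $\rho-|z_1|^2$ and $u$, which proves (ii).

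Conversely, let $F$ be as in (ii). The maps $(z,w)\mapsto(Uz,w)$, $U\in S$, preserve $M$, and $(-z,w)$ is among them. By Lemmas \ref{lina} and \ref{lint}, $\Aut$ is linear in the given coordinates. Since $F$ is not radial, Proposition \ref{main} gives $G_0^c=S$. So $G_0$ normalizes $S$ and permutes the $S$-invariant lines. For $n\ge3$ the only such line is $\CC e_1$, whence $G_0=S$. For $n=2$ there is also $\CC e_2$. An element of $G_0\setminus S$ is then, up to a factor from $S$, the interchange of $z_1$ and $z_2$, and this preserves $M$ exactly when $F$ is symmetric. This proves (iii).\qed

\section{The Case of an Indefinite Levi Form}\label{indefinite}

We begin with the semi-invariants of $S$.

\begin{lemma}\label{inv}
For $m\ge1$, every semi-invariant $P$ of $S$ has the form $C|z_n|^{2p}\rho^q$ with integers $p,q\ge0$.
\end{lemma}

\begin{proof}
The multiplier $\chi$ is trivial on the compact group of scalars $e^{it}I$; in particular, $d=\deg P$ is even. It is also trivial on the maps (\ref{S}) with $\mu=1$, $A=I$, because these act unipotently on polynomials of degree $d$. If $z_n\ne0$, we can use these two kinds of maps to make $z_n$ positive, then $z'$ zero, and then $z_1$ real. Therefore
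$$
P(z)=P\Bigl(\frac{\rho}{2|z_n|},0,|z_n|\Bigr).
$$
For real $t_1,t_n$, the homogeneous polynomial $P(t_1,0,t_n)$ is an eigenvector of the substitution $(t_1,t_n)\mapsto(2t_1,t_n/2)$, so it is a monomial. Hence $P=C\rho^q|z_n|^{d-2q}$. Finally $d\ge2q$, since $P$ is a polynomial and $z_n$ does not divide $\rho$.
\end{proof}

We now complete the proof of Theorem \ref{t1}. Let $d_0(M)=\dim S$. By Proposition \ref{main} we may assume that $\Aut$ is linear, $G_0^c=S$, and $F$ is not radial. By Lemma \ref{inv}, $F$ is a sum of terms $C_{rpq}u^r|z_n|^{2p}\rho^q$, and $p+q\ge2$ because $F$ is in normal form. A map $(z,w)\mapsto(\lambda Uz,\sigma\lambda^2w)$ with $\rho\circ U=\sigma\rho$ and $(Uz)_n=z_n/\overline\mu$ preserves such a hypersurface exactly when
\begin{equation}\label{cond}
\sigma^{r+q-1}\lambda^{2(r+p+q-1)}=|\mu|^{2p}\qquad\text{whenever }C_{rpq}\ne0 .
\end{equation}
Apply this to an automorphism with $U\in S$ and $\mu=2$. It shows that $p/(r+p+q-1)$ is the same for all terms. This ratio is non-zero because $F$ is not radial. So $p\ge1$ in every term, and $s=(r+q-1)/p$ is constant. If $s<0$, then $r=q=0$ and $p\ge2$; hence $s\ge-1/2$ in all cases. This proves (ii).

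Conversely, let $F$ be as in (ii). By (\ref{cond}) all maps (\ref{aut1}) preserve $M$. They include $(-z,w)$ and a linear map with $\lambda\ne1$. By Lemmas \ref{lina} and \ref{lint}, $\Aut$ is linear in the given coordinates, and Proposition \ref{main} gives $G_0^c=S$. The only $S$-invariant line is $\CC e_1$, since the unipotent maps (\ref{S}) with $\mu=1$, $A=I$ have no common fixed vector outside it. As $G_0$ normalizes $S$, it preserves $\CC e_1$.

If $\sigma_\varphi=1$, then $U_\varphi\in S$, and $\varphi$ is one of the maps (\ref{aut1}) by (\ref{cond}). If $\sigma_\varphi=-1$, then $n=2m$. Since $J$ preserves $\CC e_1$ and changes the sign of $\rho$, we have $U_\varphi\in JS$, and after composing with a map (\ref{aut1}) we may assume that $U_\varphi=J$. For $U=J$ we have $\mu=1$, and (\ref{cond}) holds exactly when $\lambda=1$ and $r+q$ is odd in every term. This proves (iii).\qed

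\begin{proof}[Proof of Corollary \ref{cor}]
A radial normal form has $\gamma\ge8$. So, by Proposition \ref{main}, $d_0(M)=\dim S$, and we may take $F$ as in (\ref{F1}). Then $F_4$ is a non-zero multiple of $|z_n|^2\rho$ (if $s=0$) or of $|z_n|^4$ (if $s=-1/2$). The first is excluded by (\ref{nf}), because $\tr(|z_n|^2\rho)=(n+2)|z_n|^2$. For $s=-1/2$ the only possible term of (\ref{F1}) is $C|z_n|^4$, and a dilation makes $C=\pm1$.
\end{proof}

\end{document}
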